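\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\oB}{\overline{B}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asum}{Assumption}[section]

\title{Steady-state diffusion models for Markovian queues:\\
a short proof of the $1/\sqrt n$ rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gurvich (2014) states that, under a uniform Lyapunov condition,
the steady-state expectations of a scaled continuous time Markov chain and of
its diffusion model differ by $\calO(1/\sqrt n)$. Its proof uses a pointwise
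bound on third derivatives that fails in dimension two and higher, and an
erratum (2023) weakened the bound to $\calO(n^{-1/2+\eta})$ for every $\eta>0$.
We give a short proof of the theorem as it was first stated, under slightly
weaker assumptions.

No estimate on convergence to equilibrium is needed. The maximum principle
bounds the solution of the Poisson equation, and Plancherel's identity bounds
its third derivatives on average. An averaged bound is enough because the
stationary distribution of the chain cannot concentrate on small balls.
\end{abstract}

\section{Introduction}

To compute the steady state of a queue with many servers, one often replaces
the queue by a diffusion process. This paper is about the error of that
replacement. Let $\nu^n$ be the steady-state distribution of the $n$th member
of a sequence of continuous time Markov chains (CTMCs), centered at the
stationary point of its fluid model and scaled by $\sqrt n$. The
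\emph{diffusion model} (DM) of Gurvich \cite{G14} keeps the drift of the scaled
chain and freezes its infinitesimal covariance at the origin. Write $\A^n$ for
the generator of the DM and $\pi^n$ for its steady-state distribution. The main
result of \cite{G14}, Theorem~3.2 there, asserts that a uniform Lyapunov
condition on $\A^n$ and a moment bound on $\nu^n$ imply
\begin{equation}\label{eq:rate}
\nu^n(f)-\pi^n(f)=\calO(1/\sqrt n)
\end{equation}
whenever $f$ and its local Lipschitz constant are dominated by the Lyapunov
function $V$.

The argument in \cite{G14} has three parts. A uniform ergodic theorem, derived
from heat kernel lower bounds and the renewal theory of \cite{Bax}, bounds the
solution $u$ of the Poisson equation $\A^nu=\pi^n(f)-f$. A Schauder estimate
then bounds the Lipschitz constant of $D^2u$. Finally, an It\^o expansion
compares the chain with the DM. The second part takes the H\"older exponent in
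the Schauder estimate to be $1$, and for that exponent the estimate is false;
see Section~\ref{sec:examples}. The erratum \cite{G23}, which credits Braverman
and Gu with finding an error, replaces the right-hand side of \eqref{eq:rate}
by $\calO(n^{-1/2+\eta})$, for any $\eta>0$. We know of no earlier complete
proof of \eqref{eq:rate} in the generality of \cite{G14}.

Here is an outline of our proof, with polynomial weights suppressed. Change
coordinates so that the second order part of $\A^n$ is the Laplacian, and let
$\eps$, of order $1/\sqrt n$, bound the jumps of the scaled chain. We construct
$u$ from Dirichlet problems on large balls. Inspecting a maximum point of
$u-\lambda V$, for a constant $\lambda$, leads to $|u|\le CV$. This takes the
place of all the ergodic theory.

The Poisson equation shows that $\Delta u$ is locally Lipschitz. That does not
bound $D^3u$ pointwise, but it does bound $D^3u$ in $L^2$, because
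\[
\|D^3g\|_{L^2}=\|D\Delta g\|_{L^2}
\]
for compactly supported $g$. Comparing the two generators on a local average of
$u$, we find that the error in \eqref{eq:rate} is governed by
\[
\eps\int |D^3u(y)|\,\eps^{-d}\nu^n\bigl(B_y(2\eps)\bigr)\,dy .
\]
It remains to see that $\nu^n$ gives mass $\calO(\eps^d)$ to balls of radius
$2\eps$. We obtain this by applying the same comparison of generators to a bump
function of variable width, and then using Gronwall's inequality.

The use of the Poisson equation to compare generators, and the rescaling of
elliptic estimates to balls of radius $1/(1+|x|)$, are taken from \cite{G14}.
The former is the generator approach to Stein's method \cite{Bar}, developed
for queues in \cite{BD,BDF}. The lack of bounded third derivatives is well
known in that literature; see \cite{GMS}, which analyzes an example of Rai\v c.
It costs a logarithmic factor in the general bounds of \cite{FSX}, where the
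factor is removed for sums of bounded independent vectors. Deriving a bound on
small-ball probabilities from the stationarity identity is in the spirit of the
concentration inequality approach to Stein's method \cite{CGS}, and the
computation in our Lemma~\ref{lem:balls} perturbs the classical proof of the
mean value property. Exhaustion by Dirichlet problems is familiar from ergodic
control \cite{ABG}. For a different problem, the exit distribution of a random
walk from a ball, \cite{PP} also avoids a logarithmic loss by combining a
density bound with integral estimates. No result of these papers is used below.
From the theory of elliptic equations we need only the textbook facts stated in
Section~\ref{sec:poisson}.

\medskip
\noindent\textit{Notation.}
We write $|\cdot|$ for the Euclidean norm of vectors, matrices and higher
tensors, and $\jp{x}=1+|x|$. The open ball with center $x$ and radius $r$ is
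$B_x(r)$, and its closure is $\oB_x(r)$. The tensor of $k$th derivatives of $u$
is $D^ku$, and $\mC^2_c$ denotes the compactly supported functions in
$\mC^2(\R^d)$. For a measure $\nu$, $\nu(f)=\int f\,d\nu$. We fix a smooth
function $\chi$ that equals $1$ on $B_0(1)$ and is supported in $B_0(2)$, and
put $\chi_R(x)=\chi(x/R)$. For $R\ge1$ and $k=0,1,2$, $|D^k\chi_R(x)|$ is at
most a constant, independent of $R$, times $\jp{x}^{-k}$.

\section{A sequence of CTMCs}

The setting is that of \cite{G14}. For each $n$, the chain $X^n$ lives on a
countable set $E^n\subset\R^d$ and jumps from $x$ to $x+\ell$ at rate
$\beta^n_\ell(x)$. Its drift and infinitesimal covariance,
\[
F^n(x)=\sum_\ell \ell\,\beta_\ell^n(x),\qquad
a^n(x)=\sum_\ell \ell\ell'\,\beta_\ell^n(x),
\]
are assumed to have been extended to $\R^d$. The point $\bar x^n_\infty$
satisfies $F^n(\bar x^n_\infty)=0$. The scaled chain and its coefficients are
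\[
\widehat X^n=\frac{X^n-\bar x^n_\infty}{\sqrt n},\qquad
\widehat F^n(x)=\frac{F^n(\bar x^n_\infty+\sqrt n\,x)}{\sqrt n},\qquad
\bar a^n(x)=\frac{a^n(\bar x^n_\infty+\sqrt n\,x)}{n}.
\]

\begin{asum}\label{as:chain}
Each $X^n$ is nonexplosive, irreducible and positive recurrent. There are
positive constants $\bar\ell,K_F,K_a$ such that, for all $n$, the jumps of
$X^n$ have length at most $\bar\ell$ and
\[
|\widehat F^n(x)-\widehat F^n(y)|\le K_F|x-y|,\qquad
|\bar a^n(x)-\bar a^n(0)|\le \frac{K_a}{\sqrt n}|x|,\qquad x,y\in\R^d.
\]
The matrices $\bar a^n(0)$ are positive definite and converge to a positive
definite limit.
\end{asum}

We let $\nu^n$ be the steady-state distribution of $\widehat X^n$.

\section{A diffusion model}\label{sec:model}

With $B$ a standard Brownian motion, the DM is the solution of
\begin{equation}\tag{DM}
d\widehat Y^n(t)=\widehat F^n(\widehat Y^n(t))\,dt+\sqrt{\bar a^n(0)}\,dB(t).
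\end{equation}
Its generator is
$\A^nw=\widehat F^n\cdot Dw+\frac12\tr(\bar a^n(0)D^2w)$.

\begin{asum}\label{as:UL}
There is a function $V\in\mC^2(\R^d)$ with $V\ge1$ and $V(x)\to\infty$ as
$|x|\to\infty$, and there are positive constants $c_3,b,\delta,K$, such that
$V(y)\le c_3V(x)$ whenever $|x-y|\le1$ and, for all $n$,
\begin{equation}\tag{UL}
\A^nV\le-\delta V+b\,\mathbf 1_{\oB_0(K)}.
\end{equation}
\end{asum}

This is Assumption~3.1 of \cite{G14} without two conditions that we do not
need: an exponential bound on $DV$ and $D^2V$, and an integrability condition
along the paths of the chain. Let $\pi^n$ be the steady-state distribution of
the DM. We use only that it is stationary. Test functions are measured, as in
\cite{G14}, by
\[
\bar f(x)=\sup_{y\in\mathcal B_x}|f(y)|
+\sup_{y\ne z\in\mathcal B_x}\frac{|f(y)-f(z)|}{|y-z|},
\qquad \mathcal B_x=B_x\bigl(1/\jp{x}\bigr).
\]

\begin{thm}\label{thm:main}
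Under Assumptions \ref{as:chain} and \ref{as:UL} there are constants $C$ and
$n_0$ such that, for all $n\ge n_0$ for which the right-hand side is finite and
all $f$ with $\bar f\le V$,
\[
|\nu^n(f)-\pi^n(f)|\le\frac{C}{\sqrt n}\,
\nu^n\bigl(V(\cdot)(1+|\cdot|)^3\bigr).
\]
In particular, if $\limsup_n\nu^n(V(\cdot)(1+|\cdot|)^4)<\infty$, then
$\nu^n(f)-\pi^n(f)=\calO(1/\sqrt n)$.
\end{thm}

The last sentence is Theorem~3.2 of \cite{G14} in its original form. The proof
is completed in Section~\ref{sec:proof}.

\medskip
\noindent\textit{Normalization.}
Let $S_n=(\bar a^n(0)/2)^{1/2}$, and let $\Lambda\ge1$ bound $|S_n|$ and
$|S_n^{-1}|$ for all $n$. Put $\eps=\Lambda\bar\ell/\sqrt n$ and fix any $n$
with $\eps\le1$. Apply $S_n^{-1}$ to the scaled chain and to the DM, and
replace $V$ and $f$ by $V(S_n\cdot)$ and $f(S_n\cdot)$. This changes $\jp{x}$
by a factor of at most $\Lambda$.

We now drop the index $n$. The transformed chain $X$ has state space $E$,
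stationary distribution $\nu$ and generator
\[
Gw(x)=\sum_zq(x,z)\bigl(w(x+z)-w(x)\bigr).
\]
The transformed DM has stationary distribution $\pi$, generator $\A$ and drift
$F=S_n^{-1}\widehat F^n(S_n\cdot)$. For some $\kappa\ge1$ that depends on
neither $n$ nor $f$, our hypotheses give the following.
\begin{itemize}
\item[(N1)] $\A=\Delta+F\cdot D$, where $F(0)=0$ and $F$ is $\kappa$-Lipschitz.
\item[(N2)] For $x\in E$, $q(x,z)=0$ if $|z|>\eps$, $\sum_zq(x,z)z=F(x)$, and
$a(x):=\frac12\sum_zq(x,z)zz'$ satisfies $|a(x)-I|\le\kappa\eps|x|$.
\item[(N3)] $V\in\mC^2(\R^d)$ tends to infinity, $V\ge1$, $V(0)\le\kappa$,
$V(y)\le\kappa V(x)$ for $|x-y|\le1$, and
$\A V\le-V/\kappa+\kappa\mathbf 1_{\oB_0(\kappa)}$.
\item[(N4)] $f$ is locally Lipschitz, $|f|\le V$, and $|Df|\le\kappa V$ almost
everywhere.
\end{itemize}
From here on, $C$ is a constant that depends only on $d$ and $\kappa$ and may
change between occurrences. We must show that, if
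$\nu(V\jp{\cdot}^3)<\infty$, then
\begin{equation}\label{eq:goal}
|\nu(f)-\pi(f)|\le C\eps\,\nu\bigl(V\jp{\cdot}^3\bigr).
\end{equation}
We use without comment that $V$ and $\jp{\cdot}$ vary by a bounded factor over
a ball of bounded radius.

\section{The Poisson equation}\label{sec:poisson}

Let $\mathcal B\subset\R^d$ be an open ball, let $h$ and $g$ be Lipschitz on
$\overline{\mathcal B}$, and consider the equation $\Delta v+h\cdot Dv=g$ in
$\mathcal B$. We use three standard facts, which for $d=1$ are elementary.
\begin{itemize}
\item[(E1)] There is a solution $v\in\mC^{2,1/2}(\overline{\mathcal B})$ that
vanishes on $\partial\mathcal B$ (\cite{GT}, Theorem~6.14).
\item[(E2)] If $\mathcal B'$ is a smaller concentric ball, every solution in
$\mC^{2,1/2}(\overline{\mathcal B})$ satisfies
\[
\|v\|_{\mC^{2,1/2}(\mathcal B')}\le
\Theta\Bigl(\sup_{\mathcal B}|v|+\|g\|_{\mC^{0,1}(\mathcal B)}\Bigr),
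\]
where $\Theta$ depends only on $d$, the two radii and a bound on
$\|h\|_{\mC^{0,1}(\mathcal B)}$ (\cite{GT}, Corollary~6.3, with exponent
$1/2$).
\item[(E3)] If $g=0$, a $\mC^2$ solution that attains its maximum or minimum at
an interior point is constant (\cite{GT}, Theorem~3.5).
\end{itemize}

\begin{thm}\label{thm:poisson}
We have $\pi(V)<\infty$, and the equation $\A u=\pi(f)-f$ has a solution
$u\in\mC^2(\R^d)$ with
\begin{equation}\label{eq:grad}
|D^ku(x)|\le CV(x)\jp{x}^k,\qquad k=0,1,2.
\end{equation}
This solution has locally square integrable weak third derivatives, and
\begin{equation}\label{eq:third}
r^{-d}\int_{B_x(r)}|D^3u|\le CV(x)\jp{x}^3,\qquad 1/\jp{x}\le r\le20 .
\end{equation}
\end{thm}

\begin{proof}
\textit{Step 1: A solution on a ball.}
Let $R\ge3\kappa$ be so large that $V>V(0)$ on $\partial B_0(R)$. By (E1),
solve $\A v=-f$ and $\A\tau=-1$ in $B_0(R)$ with zero boundary values. Since
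$\A\tau\ge0$ at an interior minimum, $\tau$ has none, and so $\tau(0)>0$. Put
$c=v(0)/\tau(0)$ and $u=v-c\tau$. Then
\[
\A u=c-f\ \text{ in }B_0(R),\qquad u(0)=0,\qquad
u=0\ \text{ on }\partial B_0(R).
\]
For $\lambda>0$ the function $u-\lambda V$ is larger at $0$ than anywhere on
the boundary. It therefore attains its maximum at an interior point $y$, where
\[
0\ge\A(u-\lambda V)(y)\ge
c+(\lambda/\kappa-1)V(y)-\lambda\kappa\mathbf 1_{\{|y|\le\kappa\}}.
\]
The choice $\lambda=\kappa$ gives $c\le\kappa^2$. The same argument applies to
$(-f,-c,-u)$, so $|c|\le\kappa^2$. The choice $\lambda=\kappa(\kappa^2+2)$ now
forces $|y|\le\kappa$. Treating $-u$ in the same way, we get
\begin{equation}\label{eq:N}
|u|\le N+CV\ \text{ on }B_0(R),\qquad\text{where }
N=\max_{\oB_0(\kappa)}|u|.
\end{equation}

We claim that $N\le C$. Otherwise there are data $(F_j,V_j,f_j,R_j)$ as above,
with the same $d$ and $\kappa$, for which $N_j\to\infty$. On $B_0(3\kappa)$ we
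have $|u_j|/N_j\le1+C/N_j$, and $(c_j-f_j)/N_j\to0$ in $\mC^{0,1}$. By (E2) and
the Arzel\`a--Ascoli theorem, along a subsequence $F_j\to F_*$ uniformly and
$u_j/N_j\to u_*$ in $\mC^2$ on $\oB_0(2\kappa)$. The limit solves
$\Delta u_*+F_*\cdot Du_*=0$, satisfies $|u_*|\le1$ and $u_*(0)=0$, and has
$|u_*|=1$ somewhere in $\oB_0(\kappa)$. This contradicts (E3). Hence
$|u|\le CV$ on $B_0(R)$.

\smallskip
\textit{Step 2: A solution on $\R^d$.}
Let $|x|\le R-1$ and $r=1/\jp{x}$. On the unit ball, $\tilde u(\xi)=u(x+r\xi)$
solves
\[
\Delta\tilde u+rF(x+r\xi)\cdot D\tilde u=r^2\bigl(c-f(x+r\xi)\bigr).
\]
The drift here has $\mC^{0,1}$ norm at most $C$, and the right-hand side has
$\mC^{0,1}$ norm at most $CV(x)$. By (E2),
$\|\tilde u\|_{\mC^{2,1/2}(B_0(1/2))}\le CV(x)$. This gives \eqref{eq:grad} at
$x$, and a local H\"older bound on $D^2u$, both independent of $R$. Letting
$R\to\infty$ along a subsequence, we obtain a constant $c$ and a function
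$u\in\mC^2(\R^d)$ that satisfy \eqref{eq:grad} and $\A u=c-f$ on $\R^d$.

To identify $c$, recall that $\pi(\A w)=0$ for $w\in\mC^2_c$, by It\^o's
formula. Let $\psi$ be smooth and concave, with $\psi'=1$ on $(-\infty,L]$ and
$\psi=0$ on $[L+1,\infty)$. Then $\psi(V)\in\mC_c^2$ and
\[
0=\pi\bigl(\A\psi(V)\bigr)\le\pi\bigl(\psi'(V)(\kappa-V/\kappa)\bigr).
\]
Letting $L\to\infty$ gives $\pi(V)\le\kappa^2$. By \eqref{eq:grad}, the
functions
\[
\A(\chi_Ru)=\chi_R(c-f)+2D\chi_R\cdot Du+u\A\chi_R,\qquad R\ge1,
\]
are bounded in absolute value by $CV$. They have $\pi$-mean zero and converge
pointwise to $c-f$ as $R\to\infty$. Thus $c=\pi(f)$.

\smallskip
\textit{Step 3: Third derivatives.}
The function $\Delta u=c-f-F\cdot Du$ is locally Lipschitz, and \eqref{eq:grad}
gives $|D\Delta u|\le CV\jp{\cdot}^3$ almost everywhere. Let
$1/\jp{x}\le r\le20$, $\zeta=\chi((\cdot-x)/r)$ and $g=\zeta u$. Then
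$\Delta g=\zeta\Delta u+2D\zeta\cdot Du+u\Delta\zeta$ is Lipschitz and
supported in $B_x(2r)$. Since $|D^k\zeta|\le C\jp{x}^k$ for $k\le3$, we have
$|D\Delta g|\le CV(x)\jp{x}^3$. By Plancherel's identity, $g$ has weak third
derivatives in $L^2$ and
\[
\|D^3g\|_{L^2}=\|D\Delta g\|_{L^2}\le Cr^{d/2}V(x)\jp{x}^3 .
\]
As $g=u$ on $B_x(r)$, the Cauchy--Schwarz inequality yields \eqref{eq:third}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $\nu(V\jp{\cdot}^3)<\infty$. The first lemma compares
the two generators.

\begin{lem}\label{lem:taylor}
For $w\in\mC^3(\R^d)$ and $x\in E$,
\begin{equation}\label{eq:compare}
|Gw(x)-\A w(x)|\le
C\eps\sup_{\oB_x(\eps)}\bigl(|D^3w|+\jp{x}|D^2w|\bigr).
\end{equation}
If, in addition, $|D^kw|/(V\jp{\cdot}^k)$ is bounded for $k=0,1,2$, then
$\nu(Gw)=0$.
\end{lem}

\begin{proof}
Let $\omega=\sup_{|z|\le\eps}|D^2w(x+z)-D^2w(x)|$. By Taylor's formula and
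(N2),
\[
\bigl|Gw(x)-F(x)\cdot Dw(x)-\tr\bigl(a(x)D^2w(x)\bigr)\bigr|
\le\omega\tr a(x)\le C\omega+C\eps|x|\,\omega .
\]
Bound the first $\omega$ on the right by $\eps\sup|D^3w|$ and the second by
$2\sup|D^2w|$, the suprema being over $\oB_x(\eps)$. Replacing $a(x)$ by $I$
costs at most $\kappa\eps|x||D^2w(x)|$. This proves \eqref{eq:compare}. The
same expansion shows that
\begin{equation}\label{eq:Gbound}
|Gw(x)|\le C\jp{x}\sup_{\oB_x(\eps)}\bigl(|Dw|+|D^2w|\bigr).
\end{equation}

If $w$ has compact support, then $w$ and $Gw$ are bounded. The local martingale
$w(X(t))-\int_0^tGw(X(s))\,ds$ is then a martingale, and taking $X(0)$ with law
$\nu$ gives $\nu(Gw)=0$. In general, apply this to $\chi_Rw$ and let
$R\to\infty$. The functions $G(\chi_Rw)$ converge pointwise to $Gw$, and by
\eqref{eq:Gbound} they are dominated by a multiple of $V\jp{\cdot}^3$.
\end{proof}

The second lemma bounds the density of $\nu$ at the scale of a jump by its
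density at the scale
\[
\rho(x)=\max\{\eps,1/\jp{x}\}\le 1 .
\]

\begin{lem}\label{lem:balls}
For all $x\in\R^d$,
\[
\eps^{-d}\nu\bigl(B_x(2\eps)\bigr)\le
C\rho(x)^{-d}\nu\bigl(B_x(4\rho(x))\bigr).
\]
\end{lem}

\begin{proof}
Fix $x$ and write $\rho=\rho(x)$. Let $\phi(\xi)=(1-|\xi|^2)_+^3$ and
$\Phi(\xi)=\frac18(1-|\xi|^2)_+^4$. Then $\Phi\in\mC^3$ and $D\Phi=-\xi\phi$,
so that $\Delta\Phi=-(d\phi+\xi\cdot D\phi)$. For $r>0$ put
\[
m(r)=r^{-d}\int\phi\Bigl(\frac{y-x}{r}\Bigr)\nu(dy),\qquad
w_r(y)=\Phi\Bigl(\frac{y-x}{r}\Bigr).
\]
Differentiating under the integral, and using $\nu(Gw_r)=0$, we get
\[
m'(r)=r^{1-d}\nu(\Delta w_r)=r^{1-d}\nu(\Delta w_r-Gw_r).
\]

Let $\eps\le r\le\rho$. The last integrand vanishes outside $B_x(2r)$. Inside
that ball, (N1) and \eqref{eq:compare} bound its absolute value by
\[
C\Bigl(\frac{\jp{x}}{r}+\frac{\eps}{r^3}+\frac{\eps\jp{x}}{r^2}\Bigr)
\le \frac{C\gamma(r)}{r},\qquad\text{where }
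\gamma(r)=\jp{x}+\frac{\eps}{r^2}.
\]
Since $\phi\ge(3/4)^3$ on $B_0(1/2)$, we also have
$r^{-d}\nu(B_x(2r))\le Cm(4r)$. Therefore
\[
|m'(r)|\le C\gamma(r)\,m(4r),\qquad \eps\le r\le\rho .
\]
Integrating, we see that $M(r)=\max_{[r,4\rho]}m$ satisfies
\[
M(r)\le M(\rho)+C\int_r^\rho\gamma(s)M(s)\,ds,\qquad\eps\le r\le\rho .
\]
Now $\int_\eps^\rho\gamma\le(\rho-\eps)\jp{x}+1\le2$, so Gronwall's inequality
gives $M(\eps)\le CM(\rho)$. To finish, note that
$\eps^{-d}\nu(B_x(2\eps))\le Cm(4\eps)\le CM(\eps)$ and
$M(\rho)\le\rho^{-d}\nu(B_x(4\rho))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:goal}. Take $u$ from Theorem~\ref{thm:poisson}, and let
$w(x)$ be the average of $u$ over $B_x(\eps)$. For $k\le3$, $D^kw(x)$ is the
average of $D^ku$ over the same ball, and this is continuous in $x$. Hence
$w\in\mC^3(\R^d)$, $w$ satisfies \eqref{eq:grad}, and $\nu(Gw)=0$ by
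Lemma~\ref{lem:taylor}.

Moreover, $\A w(x)$ is the average over $y\in B_x(\eps)$ of
\[
\Delta u(y)+F(x)\cdot Du(y)=\pi(f)-f(y)+\bigl(F(x)-F(y)\bigr)\cdot Du(y),
\]
so it differs from $\pi(f)-f(x)$ by at most $C\eps V(x)\jp{x}$. Together with
\eqref{eq:compare}, this gives
\[
|\pi(f)-f(x)-Gw(x)|\le C\eps V(x)\jp{x}^3
+C\eps\cdot\eps^{-d}\int_{B_x(2\eps)}|D^3u|,\qquad x\in E .
\]
Integrating against $\nu$ and using Fubini's theorem, we obtain
\begin{equation}\label{eq:almost}
|\pi(f)-\nu(f)|\le C\eps\,\nu\bigl(V\jp{\cdot}^3\bigr)+C\eps J,\qquad
J=\int|D^3u(y)|\,\eps^{-d}\nu\bigl(B_y(2\eps)\bigr)\,dy .
\end{equation}

If $|x-y|<4\rho(y)$, then $|x-y|<4$, and so $\rho(x)$ and $\rho(y)$ are within
a factor of $5$ of each other. Thus Lemma~\ref{lem:balls}, Fubini's theorem and
\eqref{eq:third} with $r=20\rho(x)$ give
\begin{align*}
J&\le C\int|D^3u(y)|\,\rho(y)^{-d}\nu\bigl(B_y(4\rho(y))\bigr)\,dy\\
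&\le C\int\Bigl(\rho(x)^{-d}\int_{B_x(20\rho(x))}|D^3u|\Bigr)\nu(dx)
\le C\,\nu\bigl(V\jp{\cdot}^3\bigr).
\end{align*}
Substituting this in \eqref{eq:almost} proves \eqref{eq:goal}.
\end{proof}

\section{Two examples}\label{sec:examples}

Neither example is used in the proof. The first shows that the rate in
Theorem~\ref{thm:main} is sharp. The second shows that \eqref{eq:third} cannot
be replaced by a pointwise bound.

\subsection{The infinite-server queue}
Let $X^n$ be the number of customers in an $M/M/\infty$ queue with arrival rate
$n$ and service rate $1$. Then $\bar x_\infty^n=n$, $\widehat F^n(x)=-x$ and
$\bar a^n(x)=2+x/\sqrt n$. The distribution $\pi^n$ is standard normal, and
$\nu^n$ is the standardized Poisson distribution with parameter $n$, whose
moments are bounded in $n$. All the hypotheses of Theorem~\ref{thm:main} hold
for $f(x)=x^3$, with $V$ a large multiple of $1+x^4$. The third central moment
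of this Poisson distribution is $n$, so $\nu^n(f)-\pi^n(f)=1/\sqrt n$.

\subsection{A Poisson equation with unbounded third derivatives}
Two independent copies of this queue have a DM with generator
$\A=\Delta-x\cdot D$ on $\R^2$. Following a classical construction, take the
harmonic polynomial $P(x)=x_1^3-3x_1x_2^2$ and put $u=\chi P\log|x|$, with
$u(0)=0$. Then $u\in\mC_c^2$. Near the origin $\Delta u=6P/|x|^2$, which is
Lipschitz. So $f=-\A u$ is Lipschitz, has compact support and satisfies
$\pi(f)=0$. However, $\partial_1^3u=6\log|x|+\calO(1)$ as $x\to0$. Any other
solution of the Poisson equation differs from $u$ by a smooth function, so no
solution has a locally Lipschitz Hessian.

\section{Concluding remarks}

We have treated the moment bound on $\nu^n$ as a hypothesis, as Theorem~3.2 of
\cite{G14} does. Sufficient conditions for it, which do not involve the Poisson
equation, are given in Theorem~3.3 and Corollary~3.4 of that paper.

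The chain enters our proof only through Lemma~\ref{lem:taylor}. In particular,
the individual jump rates need no regularity, and the state space need not be a
lattice. The constant in Theorem~\ref{thm:main} is not explicit, because the
bound on $N$ in \eqref{eq:N} comes from compactness. Models with reflection,
and models with state-space collapse such as the general phase-type queue of
\cite{BD}, lie outside Assumption~\ref{as:chain} and are not covered.

\end{document}
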